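# Fixed Point Combinators Compute Generic Fixed Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** The clocked Böhm Trees of Endrullis, Hendriks, Klop and Polonsky work best for fixed point combinators (fpc's) whose reductions are known. We give a discrimination method that requires no knowledge of the fpc.

Let $Y$ be any fpc and $a=F$ any simply typed recursion equation. We prove that the solution $Y(\lambda a.F)$ is *generic*: two simply typed terms become $\beta$-convertible when it is substituted for $a$ if and only if their equality already follows from $a=F$. For systems of equations, and for untyped terms with strongly normalizing unfoldings, we show that all further equalities are generated by equations of a single shape.

There are two main applications. First, for every fpc $Y$, Böhm's fpc $Y\delta$ satisfies at each single type only the identities shared by all fpc's. Second, for every fpc $Y$, convertibility is undecidable for simply typed terms that use $Y$ only at the type $o\to o$. Together with a theorem of Statman, our construction shows that the $\lambda\mathbf Y$-calculus with recursion at one type has a decidable word problem exactly when that type is the ground type.

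## 1. Introduction

A fixed point combinator $Y$ solves a recursion equation $a=F$ by the term $A\equiv Y(\lambda a.F)$. What else is true of $A$? Up to Böhm Tree equality it is the least solution, and so it satisfies many equations that other solutions violate. Under $\beta$-conversion the answer might be expected to depend on $Y$.

Questions of this kind go back to Scott [11], Statman and Plotkin, who considered, respectively, the equations

$$
\mathsf BY=\mathsf BY\mathsf S,\qquad Y=Y\delta,\qquad
Y(\lambda z.fzz)=Y(\lambda x.Y(\lambda y.fxy)).
$$

Endrullis, Hendriks, Klop and Polonsky [5] approach them by recording in a Böhm Tree the head steps that produce each node. An arbitrary fpc is difficult for this method, since it may compute anything between two outputs. Their answer to Plotkin's question covers all fpc's, but uses an argument specific to that equation.

We show that, in simply typed contexts, nothing else is true of $A$.

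**Theorem A.** *Let $Y$ be an fpc, and let $F$ be a simply typed term of the same type as the variable $a$. Put $A\equiv Y(\lambda a.F)$. For simply typed $M,N$ of equal type,*

$$
M[a:=A]=_\beta N[a:=A]
\quad\Longleftrightarrow\quad
M=N\text{ follows from }\beta\text{ and }a=F.
$$

To discriminate two such terms, it therefore suffices to find one model and one solution of $a=F$ for which they differ. The solution need not be least, and the terms need not have head normal forms. The conclusion holds for all fpc's at once.

The same method identifies a limit to discrimination.

**Theorem B.** *For every fpc $Y$ and every simple type $\sigma\ne o$, $\beta$-convertibility is undecidable for simply typed terms in which $Y$ is used as a constant of type $(\sigma\to\sigma)\to\sigma$.*

The difficulty in Theorem A is that a common reduct has two readings. A redex belonging to $M$ in one reading may be internal to $Y$ in the other. Normalizing for one reading can then unfold a recursion in the other and expose new redexes. We prove that the two readings can nevertheless be normalized simultaneously.

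Our results stop short of determining all identities between *different* fixed points. In particular, we do not settle Statman's equation. Section 6 locates it within our general theorem.

### Overview

Section 2 fixes notation, and Section 3 describes the solutions obtained from an arbitrary fpc. Section 4 proves the general theorem, derives Theorem A, and applies it to $Y\delta$. Section 5 proves Theorem B and treats the $\lambda\mathbf Y$-calculus. Section 6 lists further questions.

### Related Work

Intrigila [6] studied $Y=Y\delta$ for arbitrary fpc's. A gap in his argument is discussed by Manzonetto, Polonsky, Saurin and Simonsen [7]. We do not use his result.

Statman [12] proved that the word problem of the $\lambda\mathbf Y$-calculus is undecidable, by encoding register machines. He also gave a decision procedure for recursion at the ground type. We show that no other type has this property.

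The algebra in Section 5 has close precedents. Relations $z=zuz$ belong to the theory of subspecial monoids of Lallement and of Adian and Oganesian; see [9]. A recent preprint [13], using a construction of Campbell, Mitchell and Ruškuc [4], obtains undecidability for presentations with two relations $s=U$, $t=V$. Thus we do not claim undecidability for unary recursion equations themselves as new. Our contribution is its transfer to every fpc and every non-ground type.

## 2. Preliminaries

We follow [1] for the untyped calculus and [2] for simple types. Syntactic equality is written $\equiv$. We use the combinators $\mathsf B,\mathsf K,\mathsf S$ and

$$
\delta\equiv\lambda af.f(af).
$$

An *fpc* is a closed term $Y$ such that $Yf=_\beta f(Yf)$ for a variable $f$. For every fpc, $Y=_\beta\lambda f.f(Yf)$, and $Y\delta$ is again an fpc [1, §6.5].

Every term has a unique form $HP_1\cdots P_k$, where $H$ is a variable or an abstraction. If $H$ is an abstraction and $k\ge1$, then $HP_1$ is its *weak head redex*. We use the Church–Rosser theorem and the following form of standardization [1, §11.4].

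**Fact 2.1.** Every reduct of a term is reached by a standard reduction. A standard reduction from $HP_1\cdots P_k$ either starts by contracting the weak head redex, or consists of separate standard reductions of $H,P_1,\ldots,P_k$.

In the second case, if the initial term has a weak head redex, so does the final term.

Simple types are built from one ground type $o$. Variables carry their types, which we forget when regarding a typed term as untyped. Reduction preserves types, and typed terms are strongly normalizing. By a *model* we mean the full hierarchy of function spaces over a nonempty set.

## 3. Recursion Equations and Their Solutions

**Definition 3.1.** A *system* $E$ consists of equations

$$
a_1=F_1,\quad\ldots,\quad a_n=F_n,
$$

where the $F_p$ are $\lambda$-terms. The distinct variables $a_p$ are its *unknowns*. The other free variables of the $F_p$ are its *parameters*. Except in Definition 3.2, unknowns and parameters are never bound.

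An *$E$-step* is a $\beta$-step or the replacement of one occurrence of $a_p$ by $F_p$. A term is *admissible* if each of its $E$-reducts, including itself, is strongly $\beta$-normalizing.

Subterms and $E$-reducts of admissible terms are admissible. Throughout, *normal* means $\beta$-normal, so a normal term may contain unknowns. We write $M[S_1,\ldots,S_p]$ for the substitution of $S_1,\ldots,S_p$ for $a_1,\ldots,a_p$.

We solve a system by Bekić's successive elimination [3]. Fix an fpc $Y$.

**Definition 3.2.** For $p=n,\ldots,1$, put

$$
G_p\equiv\lambda a_p.\,F_p[a_n:=YG_n]\cdots[a_{p+1}:=YG_{p+1}],
$$

with substitutions performed from left to right. The only unknowns that can be free in $G_p$ are $a_1,\ldots,a_{p-1}$. The *$Y$-solution* $\vec A$ is defined by

$$
A_p\equiv Y\bigl(G_p[A_1,\ldots,A_{p-1}]\bigr).
$$

Suppose that $S_1,\ldots,S_p$ contain no free unknowns, and set $S_q\equiv Y(G_q[S_1,\ldots,S_{q-1}])$ for $q>p$. The substitution lemma gives

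$$
G_p[S_1,\ldots,S_{p-1}]\,S_p
\;\to_\beta\;
F_p[S_1,\ldots,S_n]. \tag{1}
$$

Taking $S_q\equiv A_q$ and using the fixed point equation, we obtain $A_p=_\beta F_p[\vec A]$.

An fpc need not reduce back to itself. We therefore need a class of terms large enough to contain all stages of its computation.

**Definition 3.3.** By induction on $p$, a *$p$-state* is a term

$$
W\bigl[f:=G_p[S_1,\ldots,S_{p-1}]\bigr],
$$

where $W=_\beta Yf$, the only possible free variable of $W$ is $f$, and each $S_q$ is a $q$-state.

The term $A_p$ is a $p$-state. By induction, every $p$-state is convertible with $A_p$, and its free variables are parameters.

**Lemma 3.4.** *Every $p$-state has a weak head redex. Contracting it gives either a $p$-state or a term $F_p[S_1,\ldots,S_n]$ in which each $S_q$ is a $q$-state.*

*Proof.* Write the state as $W[f:=G]$. If $W$ has a weak head redex, contracting it preserves the conditions on $W$. The corresponding step in the state gives another $p$-state.

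Otherwise $W$ is an abstraction or has a variable at its head. Since $W=_\beta f(Yf)$, Church–Rosser forces $W\equiv fW'$ with $W'=_\beta Yf$. The state is then $GS_p$, where $S_p\equiv W'[f:=G]$ is a $p$-state. Apply (1). The terms $S_q$ with $q>p$ are states, with $Yf$ in the role of $W$. ∎

## 4. Generic Fixed Points

We first describe all reducts of $M[\vec A]$.

**Definition 4.1.** A *$p$-call* is a reduct of a $p$-state that has a weak head redex. We write $M\lhd Z$ if $Z$ is obtained from $M$ by replacing each occurrence of each $a_p$ by a $p$-call. Different occurrences may receive different calls. These are the calls *displayed by $M$*.

The free variables of a call are parameters, and a call is never an abstraction. Hence $M\lhd Z$ has the following consequences.

1. $Z=_\beta M[\vec A]$.
2. $M$ is an abstraction if and only if $Z$ is. Apart from unknowns and parameters, they have the same free variables.
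3. If $M\twoheadrightarrow_\beta M'$, the same steps give $Z\twoheadrightarrow_\beta Z'$ with $M'\lhd Z'$. The calls displayed by $M'$ are copies of those displayed by $M$.

By Lemma 3.4, we also have $M\lhd M[\vec A]$.

**Lemma 4.2.** *If $M\lhd Z\twoheadrightarrow_\beta Z'$, then $M\twoheadrightarrow_E M'\lhd Z'$ for some $M'$.*

*Proof.* Every call is a reduct of a state. Thus $Z'$ is a reduct of a term $Z_0$ obtained from $M$ by replacing its unknowns by corresponding states. Choose a standard reduction $Z_0\twoheadrightarrow_\beta Z'$. We use induction on its length, with a subsidiary induction on the size of $M$. Write $M\equiv HM_1\cdots M_k$.

Suppose that the first step contracts the weak head redex.

- If $H$ is an abstraction, perform the same step in $M$.
- Otherwise $H$ is an unknown $a_p$, and the step takes place in its state. According to the two cases of Lemma 3.4, leave $M$ unchanged or replace this $a_p$ by $F_p$.

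In each case the next term is obtained from an $E$-reduct of $M$ by replacing unknowns by states. The main induction hypothesis applies.

Otherwise Fact 2.1 splits the reduction into standard reductions of the components. Apply the induction hypothesis to $M_1,\ldots,M_k$, and to the body of $H$ if $H$ is an abstraction. If $H$ is an ordinary variable, it is unchanged. If $H\equiv a_p$, its state retains a weak head redex and so reduces to a $p$-call. Reassembling the components gives $M'$. ∎

The next lemma is the central step.

**Lemma 4.3 (Simultaneous normalization).** *Let $M,N$ be admissible, with $M\lhd Z$ and $N\lhd Z$. There are normal terms $M',N'$ and a term $Z'$ such that*

$$
M\twoheadrightarrow_E M'\lhd Z',
\qquad
N\twoheadrightarrow_E N'\lhd Z'.
$$

*Proof.* We begin with a decomposition available whenever $M\lhd Z$ and $N\lhd Z$. Consider the outermost positions at which at least one of $M,N$ has an unknown. Outside the subterms at these positions, all three terms agree. Thus

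$$
M\equiv C[M_1,\ldots,M_m],\quad
N\equiv C[N_1,\ldots,N_m],\quad
Z\equiv C[Z_1,\ldots,Z_m], \tag{2}
$$

where the context $C$ contains no unknowns, $M_j\lhd Z_j$ and $N_j\lhd Z_j$. At least one of $M_j,N_j$ is an unknown, so $Z_j$ is a call. Consequently none of $M_j,N_j,Z_j$ is an abstraction or has a free variable bound by $C$.

We now use induction on the size of $Z$. If both $M$ and $N$ are unknowns, there is nothing to prove. Otherwise we may assume by symmetry that $N$ is not an unknown. All calls displayed by $N$ are then strictly smaller than $Z$.

*Step 1: normalize one side.* Reduce $N$ to its $\beta$-normal form $N^*$, and perform the same steps in $Z$. This gives $N^*\lhd Z^*$. Although $Z^*$ may be large, the calls displayed by $N^*$ are copies of the earlier ones and are still smaller than $Z$. By Lemma 4.2, $M\twoheadrightarrow_E M^*\lhd Z^*$ for some $M^*$.

*Step 2: normalize the components.* Apply (2) to $M^*,N^*,Z^*$. Every $N_j$ is normal. If $M_j$ is an unknown, both members of the pair are already normal. Otherwise $N_j$ is an unknown, so $Z_j$ is a call displayed by $N^*$. The induction hypothesis then applies to $M_j,N_j,Z_j$.

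After making these replacements, we have $E$-reducts $M^\dagger,N^\dagger$ of $M,N$ and a term $Z^\dagger$ with $M^\dagger\lhd Z^\dagger$ and $N^\dagger\lhd Z^\dagger$. Both $M^\dagger$ and $N^\dagger$ consist of $C$ filled with normal terms.

*Step 3: normalize the common part.* Some of the new components may be abstractions and form redexes with $C$. Apply (2) again:

$$
M^\dagger\equiv D[\vec P],\qquad
N^\dagger\equiv D[\vec Q],\qquad
Z^\dagger\equiv D[\vec V].
$$

Since $C$ has no unknowns, the new holes lie at or below its holes. Therefore all $P_i,Q_i$ are normal.

Fill the holes of $D$ with distinct fresh variables $\vec y$. The term $D[\vec y]$ is strongly normalizing, because its substitution instance $M^\dagger$ is. Let $R$ be its normal form, and put

$$
M'\equiv R[\vec y:=\vec P],\qquad
N'\equiv R[\vec y:=\vec Q],\qquad
Z'\equiv R[\vec y:=\vec V].
$$

Substituting normal non-abstractions into a normal form creates no redex. So $M',N'$ are normal and have the required properties. ∎

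**Definition 4.4.** A *head equation* has the form

$$
a_p=a_qN_1\cdots N_d\qquad(d\ge0),
$$

where the free variables of the $N_i$ are unknowns or parameters. It is *valid* if substituting $\vec A$ turns it into a $\beta$-conversion.

**Theorem 4.5.** *Let $\vec A$ be the $Y$-solution of a system $E$, and let $M,N$ be admissible. Then $M[\vec A]=_\beta N[\vec A]$ if and only if $M$ and $N$ are related by the congruence generated by $\beta$, $E$ and the valid head equations.*

*Proof.* All the generating equations hold for $\vec A$, which proves one direction.

Conversely, take a common reduct of $M[\vec A]$ and $N[\vec A]$. By Lemmas 4.2 and 4.3, we may pass to $E$-reducts and assume that $M,N$ are normal, with $M\lhd Z$ and $N\lhd Z$. We use induction on $Z$.

If $Z$ is an abstraction, so are $M$ and $N$, and we compare their bodies. If $Z$ has a variable at its head, neither $M$ nor $N$ is headed by an unknown, since calls have weak head redexes. They therefore have the same head and the same number of arguments, and we compare these arguments.

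In the remaining case, normality gives

$$
M\equiv a_pM_1\cdots M_i,\qquad
N\equiv a_qN_1\cdots N_j.
$$

Assume by symmetry that $d=j-i\ge0$. Write $Z\equiv TZ_1\cdots Z_i$. Then

$$
a_p\lhd T,\qquad a_qN_1\cdots N_d\lhd T,
$$

so $a_p=a_qN_1\cdots N_d$ is a valid head equation. Moreover $M_l\lhd Z_l$ and $N_{d+l}\lhd Z_l$ for $1\le l\le i$. The induction hypothesis finishes the proof. ∎

Types eliminate the arguments in head equations. Say that $E$ *has type $\sigma$* if all $a_p$ and all $F_p$ have the simple type $\sigma$.

**Theorem 4.6.** *Let $E$ have type $\sigma$, and let $M,N$ be simply typed terms of equal type. Then $M[\vec A]=_\beta N[\vec A]$ if and only if $M,N$ have $E$-reducts that differ only by replacements of occurrences of $a_p$ by $a_q$, where $A_p=_\beta A_q$.*

*Proof.* Since $E$-steps preserve types, typed terms are admissible. Follow the last proof, maintaining that the two compared terms have equal type. This condition passes to the bodies of abstractions and to the arguments of a common head variable.

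In the final case, the types of $a_pM_1\cdots M_i$ and $a_qN_1\cdots N_j$ result from deleting the first $i$ and $j$ premises of $\sigma$. They are equal, so $i=j$. Corresponding arguments have equal types, and the head equation is $a_p=a_q$. ∎

**Theorem A is the case $n=1$.** We record the form used for discrimination.

**Corollary 4.7.** *Under the hypotheses of Theorem A, suppose that some valuation in some model satisfies $a=F$ and distinguishes $M$ from $N$. Then $M[a:=A]\ne_\beta N[a:=A]$ for every fpc $Y$.*

*Proof.* Under that valuation, $E$-steps preserve values. ∎

**Example 4.8.** Let $Y$ be any fpc.

1. We have $Y(\lambda a.f(fa))\ne_\beta f(Y(\lambda a.f(fa)))$. Interpret $f$ as the transposition of a two-element set.

2. Let $A\equiv Y(\lambda ax.a(g(ax)))$. Neither $A(gx)$ nor $Ax$ has a head normal form, so both clocked Böhm Trees are $\bot$. The terms are inconvertible: over $\mathbb Z$, interpret $g$ as successor and $a$ as predecessor.

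3. Scott's equation fails for $Y$. Applying both sides to $\mathsf Kf$ and $b$ would give $Yf=_\beta Ab$, where $A\equiv Y(\lambda ax.f(ax))$. Hence $Ab=_\beta Ab'$ for distinct variables $b,b'$. Interpreting $a$ and $f$ as the identity refutes this.

Theorem A concerns a single fixed point. However, that fixed point may itself be an fpc, and a context may use it in arbitrarily nested recursions.

**Corollary 4.9.** *Let $M,N$ be simply typed terms of equal type, and let $a$ have type $(\sigma\to\sigma)\to\sigma$. If*

$$
M[a:=Y\delta]=_\beta N[a:=Y\delta]
$$

*for some fpc $Y$, then $M[a:=Y']=_\beta N[a:=Y']$ for every fpc $Y'$.*

*Proof.* The term $Y\delta$ is the $Y$-solution of $a=\lambda f.f(af)$. By Theorem A, $M=N$ follows from this equation, which every fpc satisfies. ∎

## 5. The Limits of Discrimination

Fix a finitely presented monoid

$$
\mathcal M=\langle g_1,\ldots,g_m\mid r_1=1,\ldots,r_n=1\rangle,
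$$

where $n\ge1$ and the words $r_p$ are nonempty. We express its word problem using recursion at any given type $\sigma\ne o$.

An unknown has only one defining equation, but a product of $n$ unknowns can be unfolded in $n$ ways. Let $z$ be the word $a_1\cdots a_n$. For a word $u=h_1\cdots h_s$ in the generators, put

$$
\widehat u=z\,h_1\,z\,h_2\cdots z\,h_s\,z,
\qquad \widehat\varepsilon=z.
$$

Define $w_p$ by

$$
\widehat{r_p}=a_1\cdots a_{p-1}\;w_p\;a_{p+1}\cdots a_n.
$$

Replacing $a_p$ by $w_p$ turns $z$ into $\widehat{r_p}$. Hence one such replacement turns $\widehat{uv}$ into $\widehat{ur_pv}$. Deleting the unknowns from $w_p$ leaves $r_p$.

To turn words into terms, write

$$
\sigma=\tau_1\to\cdots\to\tau_k\to\tau\to o,
\qquad
\tau=\rho_1\to\cdots\to\rho_l\to o,
$$

where $k,l\ge0$. Take variables $c,x:o$, $g_j:o\to o$ and $a_p:\sigma$. For $t:o$, let $t^\rho$ be the constant function $\lambda\vec y.t$ of type $\rho$, with $\vec y$ fresh. Define

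$$
\begin{aligned}
\varepsilon\langle t\rangle&\equiv t,\\
(g_jw)\langle t\rangle&\equiv g_j(w\langle t\rangle),\\
(a_pw)\langle t\rangle&\equiv
a_p\,c^{\tau_1}\cdots c^{\tau_k}\,(w\langle t\rangle)^\tau.
\end{aligned}
$$

For $\sigma=o\to o$, this simply reads a word as a composite of unary functions.

Let $E$ be the system of type $\sigma$ with equations

$$
a_p=\lambda y_1\cdots y_k\,y.\;
w_p\langle y\,c^{\rho_1}\cdots c^{\rho_l}\rangle. \tag{3}
$$

Then $a_p\langle t\rangle\twoheadrightarrow_E w_p\langle t\rangle$. For the $Y$-solution $\vec A$, put $T_u\equiv\widehat u\langle x\rangle[\vec A]$.

**Theorem 5.1.** *For every fpc $Y$, we have $T_u=_\beta T_v$ if and only if $u=v$ in $\mathcal M$.*

*Proof.* By construction, $\widehat{uv}\langle x\rangle\twoheadrightarrow_E\widehat{ur_pv}\langle x\rangle$. Thus inserting or deleting a relator preserves the conversion class, which proves one direction.

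For the other, take the model with ground set $\mathcal M$. Interpret $c,x$ by $1$ and each $g_j$ by left multiplication. Give every unknown the value of

$$
\lambda y_1\cdots y_k\,y.\;y\,c^{\rho_1}\cdots c^{\rho_l}.
$$

The value of $w\langle t\rangle$ is then $[w]$ times the value of $t$, where $[w]$ is the element represented by $w$ after deleting its unknowns. Since $[w_p]=1$, all equations (3) hold. So does every equation $a_p=a_q$.

If $T_u=_\beta T_v$, Theorem 4.6 therefore implies that $\widehat u\langle x\rangle$ and $\widehat v\langle x\rangle$ have equal values. These values are $[u]$ and $[v]$. ∎

*Proof of Theorem B.* By the Novikov–Boone theorem, some finitely presented group has an undecidable word problem [10, Ch. 12]. Adding inverse letters and their cancellation relations gives a monoid presentation of the required form. Apply Theorem 5.1. ∎

Let $\lambda\mathbf Y(\sigma)$ be the simply typed calculus with one constant $\mathbf Y:(\sigma\to\sigma)\to\sigma$. Its conversion is generated by $\beta$, $\eta$ and $\mathbf YM=M(\mathbf YM)$.

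**Corollary 5.2.** *The word problem of $\lambda\mathbf Y(\sigma)$ is decidable if and only if $\sigma=o$.*

*Proof.* Decidability for $\sigma=o$ is Statman's theorem [12].

For $\sigma\ne o$, construct $t_u$ as we constructed $T_u$, with $\mathbf Y$ in place of $Y$. Write $\approx$ for conversion without $\eta$. If $u=v$ in $\mathcal M$, then $t_u\approx t_v$, since that direction of Theorem 5.1 uses only the fixed point equation. Conversely, $t_u\approx t_v$ implies $u=v$, by substituting any fpc for $\mathbf Y$.

It remains to show that $\eta$ makes no difference. Let $\ell(M)$ be the $\eta$-long $\beta$-normal form of $M$, treating $\mathbf Y$ as a variable. Long forms are preserved by substitution followed by $\beta$-normalization, so

$$
\ell(PQ)=_\beta\ell(P)\ell(Q),
\qquad
\ell(\lambda y.P)\equiv\lambda y.\ell(P).
$$

The relation $\ell(M)\approx\ell(N)$ is therefore a congruence containing $\beta\eta$.

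It also contains the fixed point equation. Put $F\equiv\ell(M)$ and $J\equiv\ell(\lambda y^\sigma.y)$. Each of $Fy$, $J(Fy)$ and $F(Jy)$ is $\beta$-convertible with $\ell(My)$. Hence

$$
\ell(\mathbf YM)=_\beta J(\mathbf YF)
\approx J(F(\mathbf YF))
=_\beta F(J(\mathbf YF))
=_\beta\ell(M(\mathbf YM)).
$$

Thus conversion in $\lambda\mathbf Y(\sigma)$ implies $\ell(M)\approx\ell(N)$. The terms $t_u$ are already long normal forms, so they are convertible exactly when the corresponding words are equal in $\mathcal M$. ∎

Some individual pairs even resist every decidable compositional invariant.

**Corollary 5.3.** *For each $\sigma\ne o$, there are two inconvertible terms of $\lambda\mathbf Y(\sigma)$ that are identified by every decidable congruence containing conversion.*

*Proof.* Miller [8] constructed a nontrivial finitely presented group all of whose nontrivial quotients have undecidable word problem. Take it for $\mathcal M$, and choose a generator $g\ne1$. Then $t_g$ and $t_\varepsilon$ are inconvertible.

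Let $\sim$ be a decidable congruence containing conversion. The relation $t_u\sim t_v$ is a congruence on words: prefixing a generator puts $t_u$ in a context, and appending one substitutes a term for $x$. It therefore defines a quotient of $\mathcal M$ with decidable word problem. This quotient is trivial, so $t_g\sim t_\varepsilon$. ∎

## 6. Concluding Remarks

The simply typed theory of a single fixed point is independent of the combinator that computes it. For several fixed points, or for one used at several types, Theorem 4.5 confines any dependence to the head equations. Three questions are left unanswered here.

1. **Head equations.** Which head equations can be valid without following from the system? A double fpc exists precisely when $a=a\delta$ is valid for some $Y$-solution of $a=\lambda f.f(af)$. This equation uses $a$ at two types, so Theorem 4.6 does not apply.

2. **Arbitrary nested recursion.** Does Corollary 4.9 hold with $Y$ in place of $Y\delta$, and at all types simultaneously?

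3. **Productive equations.** The system in Section 5 is unproductive. Is conversion decidable for first-order systems in which every right-hand side has a parameter as its head variable? This includes the word problems of the monoids $\langle a,b\mid a=bua\rangle$ discussed in [9].

## References

[1] H. P. Barendregt. *The Lambda Calculus: Its Syntax and Semantics*. North-Holland, revised edition, 1984.

[2] H. P. Barendregt, W. Dekkers and R. Statman. *Lambda Calculus with Types*. Cambridge University Press, 2013.

[3] H. Bekić. Definable operations in general algebras, and the theory of automata and flowcharts. In *Programming Languages and Their Definition*, LNCS 177. Springer, 1984.

[4] C. M. Campbell, J. D. Mitchell and N. Ruškuc. On defining groups efficiently without using inverses. *Mathematical Proceedings of the Cambridge Philosophical Society* 133, 2002.

[5] J. Endrullis, D. Hendriks, J. W. Klop and A. Polonsky. Discriminating lambda-terms using clocked Böhm trees. *Logical Methods in Computer Science* 10(2:4), 2014.

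[6] B. Intrigila. Non-existent Statman's double fixed point combinator does not exist, indeed. *Information and Computation* 137(1):35–40, 1997.

[7] G. Manzonetto, A. Polonsky, A. Saurin and J. G. Simonsen. The fixed point property and a technique to harness double fixed point combinators. *Journal of Logic and Computation* 29(5), 2019.

[8] C. F. Miller III. The word problem in quotients of a group. In J. N. Crossley, editor, *Aspects of Effective Algebra*, 1981.

[9] C.-F. Nyberg-Brodda. The word problem for one-relation monoids: a survey. arXiv:2105.02853, 2021.

[10] J. J. Rotman. *An Introduction to the Theory of Groups*. Springer, fourth edition, 1995.

[11] D. S. Scott. Some philosophical issues concerning theories of combinators. In *Lambda Calculus and Computer Science Theory*, LNCS 37, pages 346–366. Springer, 1975.

[12] R. Statman. On the $\lambda Y$ calculus. *Annals of Pure and Applied Logic* 130, 2004. Preliminary version in *LICS 2002*, pages 159–166.

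[13] *Undecidability in two-relator presentations and four-manifolds*. Preprint, arXiv:2612.23192, 2026.
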